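\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title{Point constraints in the Gromov-Witten theory of rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We sharpen the Gromov-Witten characterization of rationally connected $3$-folds in two ways. First, the class of a point has non-zero square in the small quantum cohomology of every smooth projective rationally connected $3$-fold. So two points and one further insertion suffice, which is optimal. Second, such a $3$-fold has non-zero primary genus zero invariants with arbitrarily many point insertions. In every dimension we obtain the second conclusion when quantum multiplication by the point class has at least two distinct eigenvalues. This covers all smooth projective toric varieties.
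\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Gromov-Witten invariants that detect rational connectedness. Varieties are complex. All invariants are primary, have genus zero, and have insertions of even degree. Curve classes are taken modulo torsion, so that $\langle\ldots\rangle_{0,\beta}^X$ is the sum of the invariants over the integral lifts of $\beta$. We begin with two definitions.

\begin{defn}
A smooth projective variety is \emph{rationally connected} if a general pair of its points lies on a rational curve.
\end{defn}

\begin{defn}[cf.\ \cite{HR}]
A closed symplectic manifold $X$ is \emph{$k$-point symplectic rationally connected} if it has a non-zero invariant with $\beta\neq0$ in which at least $k$ insertions are the class $[pt]$ of a point. For $k=2$ we just say \emph{symplectic rationally connected}.
\end{defn}

Koll\'ar \cite{Kollar} and Ruan \cite{Ruan} showed that a uniruled variety has a non-zero invariant with one point insertion. Koll\'ar conjectured that rational connectedness, like uniruledness, depends only on the symplectic deformation class. After the work of Voisin \cite{Voisin}, Tian settled the case of dimension $3$.

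\begin{thm}[\cite{Tian}]\label{thm:Tian}
A smooth projective $3$-fold which is symplectic deformation equivalent to a rationally connected one is rationally connected.
\end{thm}

Wu \cite{Wu} has since proved the conjecture for Fano varieties of any dimension. Tian also showed that Fano $3$-folds and rationally connected $3$-folds with $b_2=2$ are symplectic rationally connected. He proved the same for suitable resolutions of rationally connected Mori fiber spaces, under a hypothesis in the $\QQ$-Fano case which was later verified in \cite{JLR}. Recently Wu and Zhou removed all restrictions on the $3$-fold.

\begin{thm}[\cite{WZ}]\label{thm:WZ}
Every smooth projective rationally connected $3$-fold $X$ has a non-zero invariant $\langle [pt],[pt],A_1,\ldots,A_m\rangle_{0,\beta}^X$.
\end{thm}

This is Theorem 1.2 of \cite{WZ}. Their proof, which refutes equation (2.2) of that paper, gives it for classes modulo torsion as stated here.

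Theorem \ref{thm:WZ} gives no bound on $m$ or on the Chern number of $\beta$. Our first result gives the best possible bounds.

\begin{thm}\label{thm:three}
Let $X$ be a smooth projective rationally connected $3$-fold. Then
\[
\langle [pt],[pt],A\rangle_{0,\beta}^X\neq0
\]
for some class $A$ and some $\beta$, necessarily with $4\leq -K_X\cdot\beta\leq6$. Equivalently, $[pt]$ has non-zero square in small quantum cohomology.
\end{thm}

The class $A$ has to be a divisor class on $\PP^3$, a curve class on $\PP^1\times\PP^2$, and a multiple of $[pt]$ on $(\PP^1)^3$. Non-zero invariants of this shape were known for rational homogeneous spaces \cite{FW} and toric Fano varieties \cite{Tausik}, and the bound $6$ was known for Fano $3$-folds \cite{Tian}. In general the minimal anticanonical degree of an irreducible curve through two general points is not bounded (Remark \ref{rem:bundle}).

Theorem \ref{thm:WZ} also does not go beyond two points, although on a rationally connected variety any finite set lies on a rational curve \cite{KMM}. Our second theorem is the symplectic counterpart of this fact. It needs no complex structure.

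\begin{thm}\label{thm:many}
Let $(X,\omega)$ be a closed symplectic $6$-manifold which is symplectic rationally connected, for instance any smooth projective rationally connected $3$-fold. Then $X$ is $k$-point symplectic rationally connected for every $k$. More precisely, there is a constant $C$ such that for infinitely many $k$ there is a non-zero invariant
\[
\langle \underbrace{[pt],\ldots,[pt]}_{k},\ell_1,\ldots,\ell_m\rangle_{0,\beta}^X,
\qquad \ell_i\in H^4(X,\QQ),\quad \omega(\beta)\leq Ck.
\]
\end{thm}

Both proofs use the associativity of the quantum product, and Theorem \ref{thm:WZ} is the only way in which rational connectedness enters. For Theorem \ref{thm:three} we follow the strategy of \cite{WZ} and look for a proper ideal with constant coefficients. Wu and Zhou assume that $[pt]$ has square zero in big quantum cohomology, which lets them differentiate in every direction. We can only differentiate in the divisor directions, and we make up for this with the dimension axiom. For Theorem \ref{thm:many} we assume that the conclusion fails, so that the potential has leading terms with respect to the number of points. Three associativity relations involving the Euler field then turn out to be incompatible.

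Here is our third theorem, which holds in all dimensions.

\begin{thm}\label{thm:higher}
Let $X$ be a smooth projective variety of dimension $n\geq2$.
\begin{enumerate}
\item If big quantum multiplication by $[pt]$ on the even cohomology has at least two distinct eigenvalues, then $X$ is $k$-point symplectic rationally connected for every $k$.
\item If small quantum multiplication by $[pt]$ has at least two distinct eigenvalues, then for infinitely many $k$ there is a non-zero invariant $\langle [pt],\ldots,[pt],A,B\rangle_{0,\beta}^X$ with $k$ points and only two further insertions.
\end{enumerate}
\end{thm}

The first part applies whenever big quantum cohomology is generically semisimple. In particular it applies to all smooth projective toric varieties, for which the case $k=2$ is due to Tausik \cite{Tausik}. The proof uses Dubrovin's description of quantum cohomology as an isomonodromic family \cite{Dubrovin}.

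Finally, we say what is not proved here. In dimension at least $4$ we do not verify the hypothesis of Theorem \ref{thm:higher} for all rationally connected varieties. In dimension $3$ we do not know whether one can always take $m=0$ in Theorem \ref{thm:many}, or whether all powers of $[pt]$ are non-zero in small quantum cohomology.

\section{Three-point invariants of rationally connected $3$-folds}\label{sec:three}

\subsection{The quantum product}\label{sec:notation}
We fix the notation for the whole paper. Let $X$ be a smooth projective variety of dimension $n\geq2$, or a closed symplectic $6$-manifold, in which case $n=3$. We use only the standard axioms of genus zero invariants \cite{KM}, \cite{RT}, \cite{MS}.

Put $V=H^{\mathrm{even}}(X,\QQ)$, $p=[pt]$, $c_1=c_1(X)$ and $(a,b)=\int_Xab$. We write $H^{2j}$ for $H^{2j}(X,\QQ)$ and $\deg a=j$ for $a\in H^{2j}$. Let $\Gamma$ be $H_2(X,\ZZ)$ modulo torsion, and identify $\Gamma\otimes\QQ$ with $H^{2n-2}$.

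After a small perturbation of the symplectic form, the \emph{area} $\omega(\beta)$ is an injective function on $\Gamma$. This does not affect Theorem \ref{thm:many}. Indeed, if $\omega'$ is close to $\omega$, then $2\omega'-\omega$ is a deformation of $\omega$, so $\omega(\beta)\leq2\omega'(\beta)$ whenever $\beta$ carries a non-zero invariant. A class $\beta\neq0$ carrying a non-zero invariant has positive area, and only finitely many such classes lie below any given area.

For $\tau\in\bigoplus_{j\geq2}H^{2j}$ define the potential
\[
F=\sum_{\beta\neq0}\sum_{m\geq0}\frac1{m!}\langle\underbrace{\tau,\ldots,\tau}_m\rangle_{0,\beta}^X\,Q^\beta .
\]
By the dimension axiom, the coefficient of $Q^\beta$ is a polynomial in $\tau$. To each $a\in V$ we attach a derivation $\partial_a$, linear in $a$. We set $\partial_1=0$ and $\partial_DQ^\beta=(D\cdot\beta)Q^\beta$ for $D\in H^2$, while for $\deg a\geq2$ it is the derivative in $\tau$ along $a$. We write $t$ for the coefficient of $p$ in $\tau$, and $F_t=\partial_pF$. Thus $X$ is symplectic rationally connected exactly when $F_{tt}\neq0$.

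The \emph{big quantum product} is given by
\begin{equation}\label{eq:product}
(a*b,c)=(ab,c)+\partial_a\partial_b\partial_cF .
\end{equation}
It is commutative and associative. Equivalently $a*b=ab+\partial_a\partial_b\nabla F$, where $(\nabla F,c)=\partial_cF$. If $L_a$ denotes the operator $a*{}$, then $\partial_aL_b=\partial_bL_a$. The \emph{small quantum product} $a\circ b$ is the value at $\tau=0$.

Let $\tau_j$ be the component of $\tau$ in $H^{2j}$. The \emph{Euler field} is $E=c_1+\sum_j(1-j)\tau_j$. For homogeneous $a$ and $b$ the dimension axiom says that
\begin{equation}\label{eq:euler}
(E*a,b)=(Ea,b)+(\deg a+\deg b+1-n)\,\partial_a\partial_bF .
\end{equation}

Let $K$ be the field of series $\sum_{\beta\in\Gamma}a_\beta Q^\beta$ with $a_\beta\in\QQ$ which have finitely many terms below each area. A subscript $K$ means extension of scalars to $K$, and we extend $D\mapsto\partial_D$ to $H^2_K$ by $K$-linearity. By a \emph{higher term} we mean a term of positive area. Every $r$-dimensional subspace of $K^N$ has a basis in which one $r\times r$ block is the identity matrix and no entry has a term of negative area. To find it, use a maximal minor of least valuation. We call such a basis \emph{normalized}. The constant terms of its elements are linearly independent.

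\subsection{Constant ideals}
In this subsection we assume that $H^2$ generates the ring $V$. The first lemma is a form of the reconstruction theorem of Kontsevich and Manin \cite{KM}.

\begin{lem}\label{lem:ideal}
Let $I\subset V$ be a subspace such that $p\in I$, $(I,p)=0$, and $D\circ I\subset I_K$ for all $D\in H^2$. Then $F_{tt}=0$.
\end{lem}

\begin{proof}
Work over $K[[\tau]]$, with maximal ideal $\mathfrak m$. Quantum monomials in divisor classes span $V\otimes K[[\tau]]$, since classical monomials span $V$. So every $L_a$ is a polynomial in the operators $L_D$, $D\in H^2$, with coefficients in $K[[\tau]]$.

By hypothesis all $L_D$ preserve $I$ modulo $\mathfrak m$. Suppose they do so modulo $\mathfrak m^r$. Then so does every $L_a$, and hence so does $\partial_aL_D=\partial_DL_a$. Therefore $L_D$ preserves $I$ modulo $\mathfrak m^{r+1}$. By induction $L_D$ preserves $I$, and $\partial_DF_{tt}=(L_Dp,p)=0$ for all $D$.
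\end{proof}

\begin{lem}\label{lem:square}
If $g\circ g=0$ for some non-zero $g\in H^2$, then $F_{tt}=0$.
\end{lem}

\begin{proof}
Define $T_\beta$ by $(T_\beta a,b)=\langle a,b\rangle_{0,\beta}^X$. For $D\in H^2$ we have
\[
D\circ a=Da+\sum_{\beta\neq0}(D\cdot\beta)\,T_\beta a\;Q^\beta .
\]
Note that $T_\beta1=0$. The hypothesis gives $g^2=0$, and $T_\beta g=0$ whenever $g\cdot\beta\neq0$.

Suppose there is a class with $g\cdot\beta\neq0$ and $T_\beta\neq0$, and take the one of least area. Let $D\in H^2$ satisfy $D\cdot\beta=0$. The coefficient of $Q^\beta$ in the commutator of $g\circ{}$ and $D\circ{}$ is $(g\cdot\beta)[T_\beta,D]$. So $T_\beta$ commutes with cup product by $D$. Since $g^2=0$, the space $V$ is spanned by the products of such classes $D$ with $1$ and with $g$. Hence $T_\beta=0$, a contradiction.

Thus $g\circ a=ga$ for all $a$. By associativity and Poincar\'e duality, $I=gV$ satisfies the hypotheses of Lemma \ref{lem:ideal}.
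\end{proof}

\subsection{The ideal generated by the point class}
Let $X$ be a smooth projective rationally connected $3$-fold. By the hard Lefschetz theorem $H^2$ generates $V$. Since $h^{2,0}(X)=0$, the Hodge index theorem shows that a subspace of $H^2$ on which the cup product vanishes has dimension at most one.

Write $\nabla F|_{\tau=0}=\sum n_\beta Q^\beta$. The class $n_\beta$ has no component in $H^6$, and its component in $H^4$ is $N_\beta\beta$ for a number $N_\beta$. For $A,B\in H^2_K$ we have
\begin{equation}\label{eq:divisors}
A\circ B=AB+\sum_\beta(A\cdot\beta)(B\cdot\beta)\,n_\beta Q^\beta .
\end{equation}

For the rest of this section we assume that
\[
p\circ p=0 .
\]
Put $W=p\circ V_K$. This is an ideal with $W\circ W=0$, and so $(W,W)=0$. Let $\nu=\nabla F_t|_{\tau=0}$, so that $D\circ p=\partial_D\nu$ for $D\in H^2_K$. Our assumption kills the component of $\nu$ in $H^0$. Thus
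\[
\nu=\eta+\sigma,\qquad \eta=\sum_\beta\langle p\rangle_{0,\beta}^X\,\beta\,Q^\beta\in H^4_K,\qquad \sigma\in H^2_K .
\]
The dimension axiom gives $\partial_{c_1}\eta=2\eta$ and $\partial_{c_1}\sigma=3\sigma$. Let $U\subset H^4$ be the span of the classes $\beta$ with $\langle p\rangle_{0,\beta}^X\neq0$, which may be zero. Let $U^\perp\subset H^2$ be its annihilator.

The first and third parts of the next lemma are adapted from \cite[Lemma 3.2]{WZ}. So is the device, used several times below, of separating the terms of a series according to the value of $D\cdot\beta$.

\begin{lem}\label{lem:W}
The following hold.
\begin{enumerate}
\item The vectors $\partial_D\eta$, $D\in H^2$, span $U_K$.
\item $\sigma\in U^\perp_K$.
\item $W\cap H^2_K$ has dimension at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) List the classes occurring in $\eta$ by increasing area, and keep those which are not in the span of their predecessors. This gives a basis $\beta_1,\ldots,\beta_s$ of $U$. Choose $D_i\in H^2$ with $D_i\cdot\beta_j=\delta_{ij}$. Then $D_i$ annihilates all the predecessors of $\beta_i$, so
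\[
(D_i,\partial_{D_j}\eta)=\langle p\rangle_{0,\beta_i}^XQ^{\beta_i}\,(\delta_{ij}+\text{higher terms}).
\]
This matrix is invertible.

(2) We have $(\partial_B\nu,\partial_D\nu)=0$ for all $B,D\in H^2$. Hence $(\partial_A\partial_B\nu,\partial_D\nu)$ is antisymmetric in $B,D$. It is also symmetric in $A,B$, so it vanishes. Taking $A=B=c_1$, we see that both $2\eta+3\sigma$ and $4\eta+9\sigma$ are orthogonal to $\partial_D\nu$. So $(\sigma,\partial_D\eta)=(\sigma,\partial_D\nu)=0$, and we apply (1).

(3) The constant terms of a normalized basis are linearly independent and have zero cup products.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
We show that the assumption $p\circ p=0$ implies $F_{tt}=0$, which contradicts Theorem \ref{thm:WZ}. There are three cases.

\medskip
\emph{Case 1: $D\circ p\neq0$ for some $D\in U^\perp$.}
For every $A\in U^\perp_K$ we have
\[
A\circ p=\partial_A\sigma\in W\cap U_K^\perp .
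\]
So $h=\partial_D\sigma$ spans $W\cap H^2_K$ and lies in $U^\perp_K$. Since $h\circ p=0$, we get $\partial_h\sigma=0$. Applying $\partial_D$ gives
\[
\partial_hh=-\partial_{\partial_Dh}\,\sigma\in Kh .
\]
The condition $\partial_hh\in Kh$ is preserved when $h$ is rescaled. So we may replace $h$ by a normalized generator $h=\sum h_\beta Q^\beta$, with constant term $g\neq0$. One coordinate of $h$ is $1$, and the same coordinate of $\partial_hh$ is $0$. Hence $\partial_hh=0$.

If $\beta$ were the class of least area with $h_\beta\neq0$ and $g\cdot\beta\neq0$, the coefficient of $Q^\beta$ in $\partial_hh$ would be $(g\cdot\beta)h_\beta\neq0$. So $g$ annihilates every class occurring in $h$. Next, if $\beta$ were the class of least area with $n_\beta\neq0$ and $g\cdot\beta\neq0$, then by \eqref{eq:divisors} the coefficient of $Q^\beta$ in $h\circ h$ would be $(g\cdot\beta)^2n_\beta\neq0$. But $h\circ h=0$, so there is no such class. The constant term of $h\circ h$ is $g^2$. Therefore $g\circ g=0$, and Lemma \ref{lem:square} applies.

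\medskip
In the remaining cases $U^\perp\circ p=0$. Then $U^\perp\circ W=0$, and in particular $W$ is orthogonal to $U^\perp$. It is also orthogonal to $p$. So an element of $W$ has no component in $H^0$, and its component in $H^4$ lies in $U_K$. By Lemma \ref{lem:W}(1),
\begin{equation}\label{eq:W}
W=Kp+\{\partial_D\nu\mid D\in H^2_K\}+(W\cap H^2_K).
\end{equation}

\medskip
\emph{Case 2: $U^\perp\circ p=0$ and $W\cap H^2_K\neq0$.}
Let $h=\sum h_\beta Q^\beta$ be a normalized generator of $W\cap H^2_K$, with constant term $g$. Since $(h,\partial_D\eta)=(h,\partial_D\nu)=0$ for all $D$, we have $g\in U^\perp$. Hence $g\circ h=0$, and $g^2=0$.

Suppose there is a class with $n_\beta\neq0$ and $g\cdot\beta\neq0$, and take the one of least area. The coefficient of $Q^\beta$ in $g\circ h$ gives
\[
gh_\beta+(g\cdot\beta)^2n_\beta=0 .
\]
So $n_\beta\in H^4$, that is, $n_\beta=N_\beta\beta$. Pairing with $g$ gives $N_\beta(g\cdot\beta)^3=0$, a contradiction. Therefore $g\circ g=0$, and Lemma \ref{lem:square} applies.

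\medskip
\emph{Case 3: $U^\perp\circ p=0$ and $W\cap H^2_K=0$.}
If $\sigma=0$, then $W=(\QQ p\oplus U)_K$ by \eqref{eq:W}, and Lemma \ref{lem:ideal} applies. So assume $\sigma\neq0$, and put
\[
x=c_1\circ p=2\eta+3\sigma\in W .
\]
Let $D\in U^\perp$. Since $\partial_D\nu=0$, only classes with $D\cdot\beta=0$ occur in $x$. Only classes with $D\cdot\beta\neq0$ occur in $D\circ x-Dx$. As $D\circ x=0$, it follows that $Dx=0$, and so $D\sigma=0$. The coefficients of $\sigma$ lie in $U^\perp$, so they have zero cup products with each other. By the Hodge index theorem $\sigma=fg$, where $f\in K$ and $g\in U^\perp$ are non-zero and $g^2=0$.

Now apply $\partial_{c_1}$ to the identity $g\circ x=0$. We have $\partial_{c_1}x=2x+3fg$, $\partial_{c_1}L_g=\partial_gL_{c_1}$ and $\partial_gx=0$. The result is
\[
3f\;g\circ g=-\partial_g(c_1\circ x).
\]
By \eqref{eq:W}, $W$ is spanned by vectors killed by $\partial_g$. So $\partial_gW\subset W$, and $g\circ g\in W$. In particular
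\[
0=(g\circ g,g)=\sum_\beta(g\cdot\beta)^3N_\beta Q^\beta .
\]
By \eqref{eq:divisors}, $g\circ g$ then has no component in $H^4$ or in $H^6$. Being in $W$, it has none in $H^0$. Hence $g\circ g\in W\cap H^2_K=0$, and Lemma \ref{lem:square} applies once more. \qed

\section{Symplectic $6$-manifolds}\label{sec:many}

The goal of this section is Theorem \ref{thm:many}. Let $X$ be a closed symplectic $6$-manifold with $F_{tt}\neq0$. We use the big quantum product, and write $\tau=y+tp$ with $y\in H^4$.

\subsection{Non-degeneracy of the potential}

\begin{lem}\label{lem:nondeg}
We have $\partial_DF_t\neq0$ for every non-zero $D\in H^2$, and $\partial_\ell F\neq0$ for every non-zero $\ell\in H^4$.
\end{lem}

\begin{proof}
Suppose $\partial_DF_t=0$. Then $D*p=0$, so $D*(A*p)=0$ for every $A\in H^2$. Only classes with $D\cdot\beta=0$ occur in $A*p=\partial_A\nabla F_t$, and only classes with $D\cdot\beta\neq0$ occur in the quantum corrections to $L_D$. So the cup product of $D$ and $A*p$ is zero. Hence the component of $A*p$ in $H^0$, which is $\partial_AF_{tt}$, vanishes for all $A$. This is a contradiction.

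Suppose $\partial_\ell F=0$. Then $\ell*a=\ell a$ for all $a$. Choose $D\in H^2$ with $\ell D=p$. Then $p*p=(\ell*\ell)*D*D=0$, which again forces $F_{tt}=0$.
\end{proof}

\subsection{Leading terms}
Write $F=\sum F_{k,\beta}(y)\,t^kQ^\beta$ with $F_{k,\beta}\in\QQ[y]$, and let $\Sigma$ be the set of pairs $(k,\beta)$ with $F_{k,\beta}\neq0$. By Lemma \ref{lem:nondeg} and finite dimensionality, there is $R>0$ such that the pairs in $\Sigma$ with $\omega(\beta)\leq R$ have the following properties.
\begin{enumerate}
\item The classes $\beta$ of those with $k\geq1$ span $H^4$.
\item One of them has $k\geq2$.
\item For every non-zero $\ell\in H^4$, one of them has $\partial_\ell F_{k,\beta}\neq0$.
\end{enumerate}
Define the \emph{weight} of $t^kQ^\beta$ to be $C_0k-\omega(\beta)$, where $C_0>2R$ is chosen so that distinct monomials have distinct weights. We prove Theorem \ref{thm:many} with $C=C_0+1$.

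Suppose it fails. Then every $(k,\beta)\in\Sigma$ with $k$ large has weight less than $-k$. So only finitely many elements of $\Sigma$ have weight above any given number. Consequently every non-zero derivative of $F$ has a \emph{leading term}, its term of largest weight. The leading term of a product is the product of the leading terms. By the weight of a non-zero series we mean that of its leading term.

List $\Sigma$ by decreasing weight, and keep the pairs whose class is not in the span of the preceding classes. We obtain pairs $(k_i,\beta_i)$ such that the $\beta_i$ form a basis of $H^4$. By (1) their weights are at least $C_0-R>0$, so $k_i\geq1$. The first pair gives the weight $\mu_1$ of $F$, and $\mu_1\geq2C_0-R$ by (2). Let $D_i$ be the dual basis of $H^2$, and put
\[
Y_i=\partial_{D_i}F,\qquad Z_i=\partial_{\beta_i}F .
\]
Here $\partial_{\beta_i}$ is the derivative in $y$ along $\beta_i\in H^4$. Then
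\[
\nabla F=F_t\cdot1+\sum_iZ_iD_i+\sum_iY_i\beta_i .
\]
By construction the leading monomial of $Y_i$ is $t^{k_i}Q^{\beta_i}$. By (3), $Z_i$ is non-zero and has weight at least $-R$. Call its leading monomial $t^{l_i}Q^{\gamma_i}$.

Let $\mu$ be the largest of the weights of the products $Y_iZ_i$, and let $I$ be the set of indices at which it is attained. Then
\begin{equation}\label{eq:mu}
\mu\geq\mu_1-R\geq2C_0-2R>C_0 .
\end{equation}
Each $Z_i$ has weight less than $\mu$, because $Y_i$ has positive weight. The weight of $F_t$ is at most $\mu_1-C_0$, which is also less than $\mu$.

\subsection{Proof of Theorem \ref{thm:many}}
Here $E=c_1-y-2tp$. For $A\in H^2$, formula \eqref{eq:euler} gives
\begin{align*}
E*A&=c_1A-yA+2\,\partial_AF_t\cdot1+\sum_i\partial_AZ_i\,D_i,\\
E*p&=4F_{tt}\cdot1+3\sum_i\partial_pZ_i\,D_i+2\sum_i\partial_pY_i\,\beta_i .
\end{align*}
Let each of $b,c$ be either $p$ or an element of $H^2$. Then $(1,b*c)=0$, and we get
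\begin{align*}
(E*A,b*c)&=\sum_i\partial_AZ_i\;\partial_b\partial_cY_i+\cdots,\\
(E*p,b*c)&=\sum_i\bigl(3\,\partial_pZ_i\;\partial_b\partial_cY_i+2\,\partial_pY_i\;\partial_b\partial_cZ_i\bigr)+\cdots.
\end{align*}
The omitted terms are linear combinations, with coefficients in $\QQ[y]$, of derivatives of $F_t$ and of the $Z_i$. Each of them carries one derivative $\partial_p$ for every $p$ among the three arguments. Multiply by one factor of $t$ for every such $p$. The operators $\partial_A$ and $t^j\partial_p^j$ multiply each monomial by a scalar. So the omitted terms then have weight less than $\mu$.

By associativity, $(E*a,b*c)$ is symmetric in $a,b,c$. We compare the terms of weight $\mu$ in three instances of this symmetry.

First use $(E*A,B*D_i)=(E*B,A*D_i)$, with $i\in I$ and $A,B\in H^2$. Only the index $i$ contributes, since $D_i\cdot\beta_j=\delta_{ij}$. We get
\[
(A\cdot\gamma_i)(B\cdot\beta_i)=(B\cdot\gamma_i)(A\cdot\beta_i).
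\]
So $\gamma_i$ is a multiple of $\beta_i$, and a positive one because both have positive area. The class $\beta_i+\gamma_i$ is the same for all $i\in I$, and the $\beta_i$ are independent. Hence $I$ has a single element $i$. Write $k=k_i$, $l=l_i$, $D=D_i$ and $\gamma_i=r\beta_i$, with $r>0$.

Next, $(E*D,p*D)=(E*p,D*D)$ gives
\begin{equation}\label{eq:first}
kr=3l+2kr^2 .
\end{equation}
Finally, $(E*D,p*p)=(E*p,D*p)$ gives $rk(k-1)=3kl+2klr$. Since $k\geq1$, this says
\begin{equation}\label{eq:second}
r(k-1-2l)=3l .
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second}, we find $k(1-2r)=k-1-2l$, that is, $kr=l+\frac12$. By \eqref{eq:first} we have $3l<kr=l+\frac12$. As $l$ is a non-negative integer, $l=0$. Then $k=1$ by \eqref{eq:second}. So
\[
\mu=C_0-\omega(\beta_i+\gamma_i)<C_0,
\]
which contradicts \eqref{eq:mu}. \qed

\subsection{Some consequences}

\begin{cor}
For a smooth projective $3$-fold $X$ the following are equivalent.
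\begin{enumerate}
\item $X$ is rationally connected.
\item $[pt]$ has non-zero square in small quantum cohomology.
\item $X$ is $k$-point symplectic rationally connected for every $k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems \ref{thm:three} and \ref{thm:many}, (1) implies (2) and (3). Either of these gives a chain of rational curves through any two points, which implies (1) by \cite{KMM}.
\end{proof}

The next statement is a version of Theorem \ref{thm:Tian} for almost complex structures.

\begin{cor}\label{cor:generic}
Let $(X,\omega)$ be a symplectic manifold which is deformation equivalent to a smooth projective rationally connected $3$-fold, and let $J$ be a generic $\omega$-tame almost complex structure. Then two generic points of $X$ lie on an irreducible $J$-holomorphic sphere of Chern number at most $6$. For every $k$, any $k$ generic points lie on an irreducible $J$-holomorphic sphere.
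\end{cor}

\begin{proof}
The invariants of Theorems \ref{thm:three} and \ref{thm:many} are preserved by symplectic deformation, and their classes have positive Chern number. A symplectic $6$-manifold is semipositive. So for generic $J$ these invariants are signed counts of simple $J$-holomorphic maps from $\PP^1$ meeting generic representatives of the insertions \cite[Theorems 6.6.1 and 7.1.1]{MS}.
\end{proof}

\begin{rem}\label{rem:bundle}
The bound $6$ can fail for the integrable structure. Let $X$ be the bundle $\PP(\OO\oplus\OO(m))$ over $\PP^2$, where $m>0$. Let $S$ be the negative section and $H$ the pull back of a line. Then $-K_X=2S+(m+3)H$. So an irreducible curve through two general points has anticanonical degree at least $m+3$.
\end{rem}

\section{Varieties of higher dimension}\label{sec:higher}

In this section we prove Theorem \ref{thm:higher}. If the number of point insertions is bounded, quantum cohomology gives an isomonodromic family which is polynomial in $t$. We show that such a family has to split, and then that it cannot.

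\subsection{Polynomial isomonodromic families}
We use the following standard facts on exponential dichotomies \cite[Lectures 2 and 4]{Coppel}. Suppose that $M(r)\to M_\infty$ as $r\to+\infty$, where $M_\infty$ has no purely imaginary eigenvalue. Let $V^-$ be the sum of the generalized eigenspaces of $M_\infty$ for the eigenvalues with negative real part. Then the exponentially decaying solutions of $v'=M(r)v$ form a space of dimension $\dim V^-$. Its value at $r$ tends to $V^-$. The projection onto it along any complementary space of solutions stays bounded as $r\to+\infty$.

\begin{prop}\label{prop:split}
Let $\delta$ be a complex $N\times N$ matrix with integer eigenvalues. Let $M(t)$ and $P(t)$ be commuting $N\times N$ matrices over $\CC[t]$ such that
\[
M'=P+[P,\delta].
\]
Assume that $P$ has at least two distinct eigenvalues in the algebraic closure of $\CC(t)$. Then for every large enough real number $t_0$ there is an idempotent matrix $\pi(w)$, polynomial in $1/w$, such that
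\begin{equation}\label{eq:horizontal}
\partial_w\pi=[M(t_0)+\delta/w,\ \pi],
\end{equation}
and such that $\pi(\infty)$ is a polynomial in $M(t_0)$ different from $0$ and $1$.
\end{prop}

\begin{proof}
Let $e$ be the projection onto a joint generalized eigenspace of $M$ and $P$. Since $ee'e=0$ and $e$ commutes with $M$ and $P$, we have $\tr(e'M)=0$ and $\tr(e[P,\delta])=0$. So $\tr(eM)'=\tr(eP)$. Thus the eigenvalues of $P$ are the derivatives of the eigenvalues $u_j(t)$ of $M$, and some difference $u_i-u_j$ is not constant.

The symmetric functions of all the differences are polynomials in $t$. So some difference is unbounded as $t\to\infty$. For large $|t|$ the $u_j$ are convergent Laurent series in $t^{-1/q}$, for some positive integer $q$. We can therefore write
\[
u_j=u_1+a_jt^\kappa+o(|t|^\kappa),
\]
where $q\kappa$ is a positive integer and the $a_j$ are not all equal. Choose $a\in\CC$ and a real number $\theta_0$ such that the real parts of the numbers $e^{i\theta_0}(a_j-a)$ are non-zero and not all of one sign. Put $\lambda=u_1+at^\kappa$.

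Our hypotheses say that the system
\[
\partial_tv=wPv,\qquad \partial_wv=(M+\delta/w)v
\]
is integrable. Let $\mathcal S$ be its $N$-dimensional space of solutions. They are entire in $t$ and multivalued in $w\in\CC^*$. The monodromy $T$ around $w=0$ is unipotent, since the residue $\delta$ has integer eigenvalues.

Consider pairs $(t,\theta)$, with $|t|$ large and $\arg t$ specified, for which $e^{i\theta}(M-\lambda)$ has no purely imaginary eigenvalue. Let $\mathcal S(t,\theta)\subset\mathcal S$ consist of the solutions for which $\tilde v=e^{-\lambda w}v$ decays exponentially along the ray $w=re^{i\theta}$. Its dimension is locally constant. The equations for $\partial_t\tilde v$ and $\partial_\theta\tilde v$ have coefficients of size $O(r)$. So by Gronwall's inequality, exponential decay persists at nearby pairs. Hence the subspace $\mathcal S(t,\theta)$ itself is locally constant.

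For large $t_0$, the whole path
\[
t=t_0e^{i\varphi},\qquad \theta=\theta_0-\kappa\varphi,\qquad 0\leq\varphi\leq2\pi q,
\]
consists of such pairs. At its end $t$ and $\lambda$ have their initial values, while $\theta$ has decreased by $2\pi q\kappa$. So $\mathcal S_+=\mathcal S(t_0,\theta_0)$ is invariant under $T^{q\kappa}$. As $T$ is unipotent, $\mathcal S_+$ is invariant under $T$. The same holds for the space $\mathcal S_-$ attached to the opposite ray. Both spaces are non-zero, and their dimensions add up to $N$.

From now on $t=t_0$. Choose two rays close to the ray of angle $\theta_0$, one on each side, and add their opposites. The decaying space is $\mathcal S_+$ on the first two rays and $\mathcal S_-$ on the other two. The four rays cut the plane into sectors, each smaller than a half-plane. By the Phragm\'en-Lindel\"of principle, a holomorphic function on $\CC^*$ which is of exponential type at infinity and is bounded at infinity along these rays extends holomorphically to $w=\infty$.

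If $\mathcal S_+\cap\mathcal S_-$ were non-zero, it would contain a non-zero $v$ fixed by $T$. Then $\tilde v$ would be single valued and would decay exponentially along all four rays. So it would be holomorphic at infinity and vanish there to infinite order, which is impossible. Thus $\mathcal S=\mathcal S_+\oplus\mathcal S_-$.

Let $\pi(w)$ be the projection onto the values of $\mathcal S_+$ along those of $\mathcal S_-$. It is single valued and satisfies \eqref{eq:horizontal}. Hence it has at most a pole at $0$ and is of exponential type at infinity. It is bounded along the four rays by the facts recalled above. So it is a polynomial in $1/w$. By the same facts, the image and kernel of $\pi(\infty)$ are non-zero sums of generalized eigenspaces of $M(t_0)$. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
In part (1) we let $\tau$ be arbitrary, and in part (2) we restrict to $\tau=tp$. Let $\Bbbk$ be an algebraic closure of the field $\QQ(\tau)$ of rational functions. Let $\HH$ be the field of series $\sum a_\beta Q^\beta$, with $\beta\in\Gamma\otimes\QQ$ and $a_\beta\in\Bbbk$, whose support is well ordered by area. It is algebraically closed \cite{MacLane} and has the cardinality of the continuum. The derivations $\partial_D$, $D\in H^2$, act on it term by term.

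Put $P=L_p$ and $M=L_E$, and define $\delta$ by $\delta a=(\deg a)a$. In both parts $P$ has at least two distinct eigenvalues in $\HH$. In part (2) this is because an identity $(P-\tr P/N)^N=0$, with $N=\dim V$, would remain true at $t=0$. Differentiating \eqref{eq:euler} gives
\begin{equation}\label{eq:flat}
\partial_tM=P+[P,\delta],\qquad \partial_DM=L_D+[L_D,\delta]\quad(D\in H^2).
\end{equation}

Suppose that the conclusion fails. Then the entries of $M$ and $P$ are polynomials in $t$, whose coefficients are series not involving $t$. These coefficients generate a countable subfield $K_0\subset\HH$, over which $t$ is transcendental. Embed $K_0$ in $\CC$. Apply Proposition \ref{prop:split} with a number $t_0$ which is transcendental over the image of $K_0$. The embedding $K_0(t)\to\CC$ with $t\mapsto t_0$ extends to an isomorphism of abstract fields $\HH\cong\CC$. So we obtain an idempotent
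\[
\pi=\pi_0+\pi_1w^{-1}+\cdots+\pi_mw^{-m}
\]
with coefficients over $\HH$, which commutes with $\partial_w-M-\delta/w$. Moreover $\pi_0\neq0,1$ is a polynomial in $M$.

By \eqref{eq:flat}, the operator $\partial_D-wL_D$ also commutes with $\partial_w-M-\delta/w$. Hence so does
\[
\xi=[\partial_D-wL_D,\ \pi]=\partial_D\pi-w[L_D,\pi].
\]
Since $\pi$ is idempotent, $\xi=\xi\pi+\pi\xi$. Suppose $\xi\neq0$, and let $\xi_0$ be its coefficient at the highest power of $w$. Then $\xi_0$ commutes with $M$, and so with $\pi_0$. It follows that $(1-2\pi_0)\xi_0=0$. This is impossible, since $1-2\pi_0$ is invertible. So $\xi=0$. Putting $\pi_{m+1}=0$, we get
\[
\partial_D\pi_j=[L_D,\pi_{j+1}]\qquad(0\leq j\leq m).
\]

Let $\OO\subset\HH$ be the ring of series with no term of negative area. The entries of $L_D$ lie in $\OO$. If $\partial_Dx\in\OO$ for all $D\in H^2$, then $x\in\OO$. By descending induction on $j$, the entries of $\pi_0$ lie in $\OO$.

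As $\pi_0$ is a polynomial in $M$, it is quantum multiplication by the idempotent $e=\pi_0(1)\in V\otimes\OO$. The constant term of $e$ is an idempotent for the cup product, so it is $0$ or $1$. Thus $e$ or $1-e$ is an idempotent all of whose terms have positive area, and such an idempotent is zero. This contradicts $\pi_0\neq0,1$. \qed

\subsection{Semisimple quantum cohomology}

\begin{cor}
Let $X$ be a smooth projective variety of positive dimension whose even big quantum cohomology is generically semisimple. Then $X$ is $k$-point symplectic rationally connected for every $k$. In particular, this holds for every smooth projective toric variety of positive dimension.
\end{cor}

\begin{proof}
In dimension one $X=\PP^1$, and the divisor axiom gives the result. Otherwise $L_p$ is diagonalizable. It is not a scalar, because $L_p1=p$. So it has at least two distinct eigenvalues, and Theorem \ref{thm:higher} applies. The big quantum cohomology of a smooth projective toric variety is generically semisimple by a theorem of Iritani \cite{Iritani}.
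\end{proof}

\begin{rem}
The corollary does not follow from associativity and semisimplicity alone. The Frobenius manifolds attached to finite Coxeter groups are generically semisimple and have polynomial potentials \cite{Dubrovin}. Our proof uses that the grading of even cohomology is integral, which makes the monodromy $T$ unipotent.
\end{rem}

\begin{thebibliography}{KMM92}

\bibitem[Cop78]{Coppel}
W.~A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[Dub96]{Dubrovin}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[FW04]{FW}
W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem[HR08]{HR}
J.~Hu and Y.~Ruan, \emph{Positive divisors in symplectic geometry}, arXiv:0802.0590.

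\bibitem[Iri07]{Iritani}
H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. 610 (2007), 29--69.

\bibitem[JLR26]{JLR}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.

\bibitem[Kol98]{Kollar}
J.~Koll\'ar, \emph{Low degree polynomial equations: arithmetic, geometry and topology}, in: European Congress of Mathematics (Budapest, 1996), Vol.~I, Progr. Math. 168, Birkh\"auser, 1998, 255--288.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[KM94]{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[Mac39]{MacLane}
S.~Mac Lane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. 45 (1939), 888--890.

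\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem[Rua99]{Ruan}
Y.~Ruan, \emph{Virtual neighborhoods and pseudo-holomorphic curves}, Turkish J. Math. 23 (1999), 161--231.

\bibitem[RT95]{RT}
Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995), 259--367.

\bibitem[Tau26]{Tausik}
N.~Tausik, \emph{Gromov-Witten nonvanishing and symplectic deformations of toric varieties}, arXiv:2611.13422.

\bibitem[Tia12]{Tian}
Z.~Tian, \emph{Symplectic geometry of rationally connected threefolds}, Duke Math. J. 161 (2012), 803--843; arXiv:1006.2486.

\bibitem[Voi08]{Voisin}
C.~Voisin, \emph{Rationally connected $3$-folds and symplectic geometry}, Ast\'erisque 322 (2008), 1--21.

\bibitem[Wu26]{Wu}
J.~Wu, \emph{Point descendants and symplectic deformations}, arXiv:2612.42605.

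\bibitem[WZ26]{WZ}
J.~Wu and C.~Zhou, \emph{Two-point Gromov-Witten nonvanishing on rationally connected threefolds}, arXiv:2612.19970.

\end{thebibliography}

\end{document}
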